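\documentclass[pra,a4paper,notitlepage]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Chern numbers and topological transitions of strongly coupled bosons in commensurate bi-chromatic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bosons in a one-dimensional superlattice can form Mott insulators with equal filling and different Chern numbers, as Deng and Santos found numerically. We determine these phases rigorously at weak hopping, for every wavelength ratio $p/q$ with $q\ge3$ and every filling $N/q$, with no cutoff on the occupations. For all but finitely many superlattice strengths we prove a gap that is uniform in the system size, and we give the Chern number as an explicit finite sum. Transitions at fixed filling occur if and only if the filling exceeds $1/(2|C_1|)$, where $C_1$ is the Chern number of the lowest sub-band. For period three the Chern number is a signed count of lattice points in a disc. This locates the transitions to first order in the hopping, shows that their number grows as $N^2/\sqrt{\ln N}$, and reveals a phase that sub-band filling cannot explain. We also prove transitions driven by inter-site repulsion.
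\end{abstract}
\maketitle

\section{Introduction}

A one-dimensional insulator that is driven slowly around a closed cycle transports an integer charge, given by a Chern number $C$~\cite{Thouless}. Sliding one lattice across another provides such a cycle~\cite{Kraus,Lang}, and the quantized transport has been observed with cold atoms~\cite{Lohse,Nakajima}. Bosons become insulating through their repulsion, and the resulting Mott insulators~(MIs) can have $C\neq0$~\cite{Zhu,Grusdt}.

Deng and Santos~\cite{DS} found that the filling does not fix $C$. Their density-matrix renormalization group calculations for a superlattice of period three show transitions between MIs at fillings $2/3$, $1$ and $4/3$ as the superlattice deepens, and also as a function of the inter-site repulsion. They explained the phases by multiple occupation of Bloch sub-bands, and predicted such transitions for other commensurate lattices.

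Later numerical studies extended the phase diagram~\cite{Li,Kuno}. Kuno, Shimizu and Ichinose~\cite{Kuno} diagonalized small rings with periods three to five. They also proposed that, for wavelength ratio $1/q$, the extreme Chern number is set by the number of bosons per cell. Related work treats pumping around gapless points in dimerized chains~\cite{Berg,Hayward,Monopoles}. To our knowledge, the transitions of Ref.~\cite{DS} have been established only numerically, for short periods and low fillings. Translation symmetry determines $C$ only modulo the period~\cite{BBDF}.

In this paper we solve the problem at weak hopping, for arbitrarily long rings. We prove the bulk gap and compute $C$ for all periods $q\ge3$ and all fillings $N/q$. This gives the exact range of fillings in which the prediction of Ref.~\cite{DS} holds, and proves the proposal of Ref.~\cite{Kuno} in this regime. For period three we obtain the Chern numbers and the phase boundaries in closed form, with and without inter-site repulsion.

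Several ideas come from earlier work. Reading Chern numbers off avoided crossings goes back to Ref.~\cite{TKNN} for free particles, and resonant tunneling has been used to describe quasi-periodic pumps~\cite{Gottlob,Mondal}. The honeycomb of triple points that appears for period three is familiar from single-electron pumps~\cite{Pothier}. Our gap proof combines a local Schrieffer-Wolff transformation~\cite{DFFR} with a stability theorem of Yarotsky~\cite{Yarotsky}. That theorem cannot be applied directly, because the atomic limit is extensively degenerate at exactly those points of the cycle where charge moves.

Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:eff} reduces it to an effective chain. Section~\ref{sec:chern} gives the Chern numbers. Transitions as a function of the superlattice strength are treated in Sec.~\ref{sec:delta}, and those caused by inter-site repulsion in Sec.~\ref{sec:V}. Section~\ref{sec:concl} concludes. The stability of the gap is proved in the Appendix.

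\section{Model}
\label{sec:model}

On a ring of $L$ sites with twist angle $\theta$ we take
\begin{align}
H&=-t\sum_j\big(e^{i\theta/L}b^\dagger_{j+1}b_j+{\rm h.c.}\big)+H_{\rm at},\\
H_{\rm at}&=\sum_j\Big[\frac U2n_j(n_j-1)+v_jn_j+Vn_jn_{j+1}\Big],\qquad v_j=\Delta\cos(2\pi\beta j+\phi).
\end{align}
Here $t,U,\Delta>0$, and $\beta=p/q\in(0,1)$ is in lowest terms with $q\geq3$. There are $N\ge1$ bosons per cell of $q$ sites, and $\hat N=\sum_jn_j$. We set $V=0$ until Sec.~\ref{sec:V}. The symbols $c,c'$ denote positive constants independent of $t$ and $L$.

We call the system \emph{gapped at order} $g(t)$ if there are $t_0,\gamma>0$ and an integer $L_0$ with the following property. For all $t<t_0$, all multiples $L$ of $L_0$ and all $(\phi,\theta)$, there is a $\mu$ such that $H-\mu\hat N$ has a unique ground state $\Psi$, which contains $NL/q$ bosons and lies at least $\gamma g$ below all other states. Both the neutral gap and the particle-hole gap are then bounded below uniformly in $L$. The Chern number is~\cite{NTW}
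\begin{equation}
C=\frac1\pi\int_0^{2\pi}\!d\phi\int_0^{2\pi}\!d\theta\;{\rm Im}\langle\partial_\phi\Psi|\partial_\theta\Psi\rangle .
\label{eq:C}
\end{equation}
Its sign matches the values quoted in Ref.~\cite{DS}, whose notation MI($C$) we adopt.

All Hamiltonians and unitaries below are built from translates of number-conserving operators on intervals $S$ of bounded length. The twist acts on each such operator by conjugation with $\exp(i\theta\sum_{j\in S}jn_j/L)$. This preserves local identities and inequalities, so we suppress $\theta$ in estimates. The shift $\theta\to\theta+2\pi$ acts by one fixed unitary. Hence $C$ is an integer, and it is invariant under gapped deformations of this kind.

\section{Effective chain and bulk gap}
\label{sec:eff}

At $t=0$, adding a boson to a site $j$ that already holds $m$ bosons costs $v_j+Um$. We call these energies \emph{levels}. The ground state fills the $N$ lowest levels of each cell.

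Fix a $q$-periodic potential $v^*$. If its $N$th and $(N+1)$th levels differ, choose $\mu_*$ strictly between them. Otherwise let $\mu_*$ be their common value. A site $a$ is \emph{resonant} if $v^*_a+Um_a=\mu_*$ for some $m_a\ge0$. Such a site has two \emph{low} states, $|m_a\rangle$ and $|m_a+1\rangle$, and we put $\sigma_a^+=|m_a+1\rangle\langle m_a|$ and $\nu_a=\sigma_a^+\sigma_a^-$. Every other site has a single low state $|n_j^*\rangle$. For $(v,\mu)$ near $(v^*,\mu_*)$,
\begin{equation}
H_{\rm at}-\mu\hat N={\rm const}+\sum_a(v_a+Um_a-\mu)\nu_a+\sum_jK_j .
\end{equation}
The diagonal operator $K_j$ vanishes on the low states of site $j$. On the other states it lies between $c(1+n_j)^2$ and $c'(1+n_j)^2$. Let $P_S$ project onto the configurations that are low throughout $S$, and let $\bar P_S=1-P_S$.

Given a scale $g(t)\to0$, we call a term $A$ on $S$ \emph{negligible} if
\begin{equation}
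A=A'+A'',\qquad \pm A'\le o(1)\sum_{j\in S}K_j,\qquad \|A''\|=o(g)
\label{eq:negl}
\end{equation}
as $t\to0$, uniformly in all other parameters. We write $A=O_*(\eta)$ if $\pm A\le c\eta(1+\sum_{j\in S}n_j)^2$. Such a term is negligible if $AP_S=0$ and $\eta=o(1)$. It is also negligible if $\eta=o(g)$. In the latter case take $A'=\bar P_SA\bar P_S$, and note that the rest acts in finitely many particle-number sectors.

\begin{lemma}
\label{lem:sw}
Suppose there are resonant sites, and let $d\le q/2$ be the smallest distance between them. For $v$ near $v^*$ there is a finite-depth circuit $W$ of gates $\exp(t^kY)$, with $1\le k\le d$ and $Y$ bounded and smooth in $v$, such that
\begin{equation}
W^\dagger(H-\mu\hat N)W=\sum_jK_j+\sum_a\epsilon_a\nu_a-\sum_aJ_a(\sigma_a^+\sigma_{a'}^-+{\rm h.c.})
\label{eq:eff}
\end{equation}
up to a constant and to terms that are negligible for $g=t^d$. Here $a'$ is the next resonant site to the right of $a$, and $\epsilon_a=v_a+Um_a-\mu+O(t^2)$, with no correction if $d=1$. If $a'-a>d$, then $J_a=0$. Otherwise $J_a/t^d$ is a smooth real function of $v$, and at $v=v^*$
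\begin{align}
J_a&=t^d\sqrt{(m_a+1)(m_{a'}+1)}\prod_{a<j<a'}G(\mu_*-v_j),\label{eq:J}\\
G(y)&=\frac{n+1}{Un-y}+\frac{n}{y-U(n-1)}>0,\qquad n=\max\{0,\lceil y/U\rceil\}.\label{eq:G}
\end{align}
The second term of $G$ is absent for $n=0$.
\end{lemma}

\begin{proof}
Give each bond $b$ its own hopping $t_b$, and expand in monomials $t^\kappa=\prod_bt_b^{\kappa_b}$. We maintain two properties of their coefficients $A_\kappa$.
\begin{itemize}
\item The bonds with $\kappa_b>0$ span an interval $S$, and $A_\kappa$ acts on $S$.
\item The net number of bosons that $A_\kappa$ moves across $b$ has the parity of $\kappa_b$ and modulus at most $\kappa_b$.
\end{itemize}
The hopping has both properties. They are inherited by commutators of overlapping terms and by commutators with $H_{\rm at}$.

Treat the degrees $k=1,\dots,d$ in turn. For $\kappa$ of degree $k$, set
\[
\langle n'|Y_\kappa|n\rangle=\frac{\langle n'|A_\kappa|n\rangle}{E_n-E_{n'}}
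\]
if exactly one of the configurations $n,n'$ is low on $S$, and set all other elements to zero. Here $E_n$ is the atomic energy on $S$. By number conservation only finitely many elements occur. Their denominators are nonzero at $v^*$, and hence nearby.

Now conjugate with all the gates $\exp(t^\kappa Y_\kappa)$ of degree $k$. Translates of a gate by multiples of $q$ have disjoint supports, so finitely many layers suffice. Lower degrees are unchanged, and $A_\kappa$ becomes $P_SA_\kappa P_S+\bar P_SA_\kappa\bar P_S$. Each term of $H$ meets a bounded number of gates. Thus all coefficients are $O_*(1)$, and the final Taylor remainder is $O_*(t^{d+1})$. This remainder and the terms $t^\kappa\bar P_SA_\kappa\bar P_S$ are negligible.

If $S$ contains at most one resonant site $a$, number conservation makes $P_SA_\kappa P_S$ a combination of $P_S$ and $\nu_aP_S$. By parity it vanishes at degree one. If $S$ contains two resonant sites, they are its ends and every $\kappa_b$ in $S$ equals one. Then $P_SA_\kappa P_S$ moves one boson from one end to the other. Dropping the factors $P_S$ costs only negligible terms, and Eq.~\eqref{eq:eff} follows.

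No process of lower order connects the two ends. So at $v^*$, $J_a$ is the usual $d$th-order amplitude, a sum over the $d!$ orderings of the hops. Write each inverse excitation energy as $\int_0^\infty e^{-\tau E}d\tau$. The sum becomes an integral over the times of the hops, modulo a common shift. The end sites cost no energy, and an intermediate site is excited only between the hops on its two bonds. These $d-1$ time differences are independent variables. Integrating over one of them gives the particle term of Eq.~\eqref{eq:G} for one sign and the hole term for the other.
\end{proof}

On the low states, Eq.~\eqref{eq:eff} is a chain of free Jordan-Wigner fermions. Its one-particle matrix $h$ has diagonal entries $\epsilon_a$ and off-diagonal entries $-J_a$.

\begin{lemma}
\label{lem:gap}
Consider a family of Hamiltonians that have the form~\eqref{eq:eff} up to constants and negligible terms. Suppose that $|J_a|\le cg$ and that $h$ has no spectrum in $(-c'g,c'g)$. Then there are $t_0,\gamma,L_0$ such that, for $t<t_0$ and $L$ a multiple of $L_0$, every member has a unique ground state and a gap of at least $\gamma g$. The particle number of the ground state is that of the filled Fermi sea of $h$ on top of the low background. The case without resonant sites is included.
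\end{lemma}

The proof is given in the Appendix.

\section{Chern numbers of the Mott phases}
\label{sec:chern}

We call a phase $\phi_c$ a \emph{crossing} if exactly two sites per cell are resonant. The distances between consecutive resonant sites then alternate between $d$ and $q-d$, and we pair these sites into \emph{dimers} $(a,a+d)$. For $d<q/2$ the pairing is unique. For $d=q/2$ we choose the pairing with the larger amplitude~\eqref{eq:J}.

The \emph{displacement} $D(\phi_c)$ is $+d$ if the atomic ground state passes a boson from $a$ to $a+d$ as $\phi$ increases through $\phi_c$. It is $-d$ for the reverse transfer, and $0$ if the levels only touch.

We call $\Delta/U$ \emph{exceptional} if, for some $\phi$, three or more sites per cell are resonant, or a crossing with $d=q/2$ has two equal amplitudes.

\begin{theorem}
\label{th:main}
For every $\beta=p/q$ with $q\ge3$ and every $N\geq 1$, only finitely many values of $\Delta/U$ are exceptional. At every other value the system is gapped at order $t^{\lfloor q/2\rfloor}$, and
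\begin{equation}
C=\sum_{0\le\phi_c<2\pi/q}D(\phi_c).
\label{eq:main}
\end{equation}
\end{theorem}

\begin{proof}
\emph{Exceptional values.} Put $U=1$. Resonant levels have $m_a\le N$. If three sites are resonant, two differences of their potentials are integers of modulus at most $N$. These are two linear equations for $(\Delta\cos\phi,\Delta\sin\phi)$. They are independent, since three distinct points $e^{2\pi i\beta j}$ are not collinear. This leaves finitely many values of $\Delta$.

Next let $q=2r$, and let the resonant sites be $0$ and $r$. Since $v_{j+r}=-v_j$, we have $\mu_*=(m_0+m_r)/2$ and $v_0=(m_r-m_0)/2$. So there are finitely many pairs $(\mu_*,v_0)$, and $|v_0|\le\mu_*$. Write
\[
v_j=v_0\cos\gamma_j+w\sin\gamma_j,\qquad\gamma_j=2\pi\beta j,\qquad\Delta^2=v_0^2+w^2 .
\]
The case $w=0$ gives finitely many values of $\Delta$. By reflection we may take $w>0$.

The intermediate sites form pairs $j,j+r$, with one member on each of the two arcs between the resonant sites. Represent each pair by its member with $\sin\gamma_j>0$, for which $v_j>-\mu_*$. The ratio of the two amplitudes is $\prod_j\rho(v_j)^{\pm1}$, where the exponent records the arc of $j$ and $\rho(v)=G(\mu_*-v)/G(\mu_*+v)$. Since $2\mu_*$ is an integer, Eq.~\eqref{eq:G} gives
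\begin{equation}
\rho(v)=\begin{cases}\dfrac{\mu_*+1-v}{\mu_*+1+v},&|v|<\mu_*+1,\\[3mm]
\dfrac{(v-z)(z+1-v)}{(v-\mu_*)(\mu_*+1+v)},&z<v<z+1,\quad z=\mu_*+1,\mu_*+2,\dots\end{cases}
\label{eq:rho}
\end{equation}
The occupations are at most $N$, so finitely many intervals of $w$ occur. On each of them the ratio is a rational function of $w$.

Continue this function to $w<0$. There only the factors $\mu_*+1+v_j$ can vanish, and they do so at
\[
w=-(\mu_*+1+v_0\cos\gamma_j)/\sin\gamma_j .
\]
The most negative of these values is attained only for $\gamma_j\equiv\pi/r$ or $\gamma_j\equiv\pi-\pi/r$. These are sites $j$ and $r-j$, which lie on the same arc, so the corresponding zero or pole does not cancel. The ratio is therefore not constant, and it equals one at finitely many $w$.

\emph{Gap.} There are finitely many crossings, because the difference of two levels on different sites is a non-constant sinusoid. Surround each crossing by a window in which Lemma~\ref{lem:sw} holds. Let $J$ be the amplitude inside the dimers and $J'$ the amplitude between them, with $J'=0$ if $d<q/2$. In a small enough window, $J-|J'|\ge ct^d$.

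Choose $\mu$ so that $\epsilon_a=-\epsilon_{a'}=\epsilon$. The spectrum of $h$ is then
\[
\pm\sqrt{\epsilon^2+|J+J'e^{ik}|^2},
\]
and Lemma~\ref{lem:gap} applies with $g=t^d$. Away from the crossings no site is resonant and the hopping is $O_*(t)$, so the lemma applies with $g=\sqrt t$. Finitely many such neighborhoods cover the cycle.

\emph{Chern number.} Let $\chi(\phi)\in[0,1]$ be smooth, supported in the windows, and equal to one on their middle halves. In each window let $H_1$ consist of the hopping and the $O(t^2)$ level shifts in Eq.~\eqref{eq:eff}. We deform $H$ in three steps.
\begin{enumerate}
\item Conjugate with $W$, with its generators multiplied by $\tau\chi(\phi)$, and raise $\tau$ from $0$ to $1$.
\item Interpolate linearly to $H_{\rm at}+\chi H_1$.
\item Reduce $J'$ to zero.
\end{enumerate}
Step 1 preserves the spectrum. Where $\chi=1$, step 2 only scales down negligible terms, and step 3 keeps $h$ gapped. Outside the middle halves, all these Hamiltonians differ from $H_{\rm at}$ by local terms $O_*(t)$, and no site is resonant. By Lemma~\ref{lem:gap} the gap stays open throughout.

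In each window the final ground state is a product over $L/q$ dimers of the states
\[
\cos\alpha(\phi)\,|m_a+1,m_{a+d}\rangle+e^{i\theta d/L}\sin\alpha(\phi)\,|m_a,m_{a+d}+1\rangle ,
\]
with fixed occupations on the other sites. Hence ${\rm Im}\langle\Psi|\partial_\theta\Psi\rangle=(d/q)\sin^2\alpha$ and ${\rm Im}\langle\Psi|\partial_\phi\Psi\rangle=0$. At both ends of the window the state is the atomic ground state. The window therefore contributes $D(\phi_c)/q$ to Eq.~\eqref{eq:C}. The rest of the cycle contributes nothing, so
\begin{equation}
C=\frac1q\sum_{0\le\phi_c<2\pi}D(\phi_c).
\label{eq:loop}
\end{equation}
Advancing $\phi$ by $2\pi/q$ is a lattice translation, which gives Eq.~\eqref{eq:main}.
\end{proof}

The same argument proves Eq.~\eqref{eq:loop} for any smooth loop of $q$-periodic potentials with finitely many crossings and no exceptional point.

\section{Transitions as a function of $\Delta/U$}
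\label{sec:delta}

\subsection{Arbitrary period}

Let $C_1$ be the integer with $pC_1\equiv-1\pmod q$ and $|C_1|<q/2$. It is the Chern number of the lowest sub-band~\cite{TKNN}.

\begin{theorem}
\label{th:crit}
On the non-exceptional values of $\Delta/U$, the Chern number~\eqref{eq:main} has the following properties.
\begin{enumerate}
\item[(i)] For large $\Delta/U$, $C=NC_1$.
\item[(ii)] For $\Delta<U/2$, $C\equiv NC_1\pmod q$ and $|C|\le q/2$. If $N\equiv q/2\pmod q$, then $C=-(q/2)\,{\rm sgn}\cot\pi\beta$ for small $\Delta/U$.
\item[(iii)] $C$ takes more than one value if and only if $N/q>1/(2|C_1|)$.
\item[(iv)] For $\beta=1/q$, $C\ge-N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $v_j=-\Delta\cos(2\pi\xi_j/q)$, where $\xi_j\in(-q/2,q/2]$ and $\xi_j\equiv pj+q\phi/2\pi-q/2\pmod q$. A transfer from $\xi$ to $\xi-k$ has $D\equiv kC_1\pmod q$.

When $\phi$ advances by $2\pi/q$, the sum of $\xi$ over the bosons of a cell returns to its initial value. The drift of the $\xi_j$ raises this sum by $N$. A transfer lowers it by $k$, and a boson carried past the potential maximum lowers it by $q$. With $n_{\rm top}$ bosons of the last kind,
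\begin{equation}
\sum_{\rm transfers}k=N-q\,n_{\rm top}.
\label{eq:sum}
\end{equation}

(i) For large $\Delta/U$ only the two lowest sites have levels at or below $\mu_*$. Then $n_{\rm top}=0$, $|k|=1$ and $D=kC_1$. Equation~\eqref{eq:sum} gives $C=NC_1$.

(ii) Levels with different $m$ do not overlap. Write $N=qm+k$ with $0\le k<q$. For $k=0$ there is no crossing. Otherwise Eq.~\eqref{eq:main} contains a single transfer, from $\xi=k/2$ to $\xi=-k/2$. This proves the first claim.

For $k=q/2$ consider $\phi=\pi/2$, where site $0$ receives a boson. By Eq.~\eqref{eq:rho}, the logarithm of the ratio of the amplitudes to its right and to its left is
\[
-\frac{2}{U(m+1)}\sum_{0<j<q/2}v_j+O(\Delta^3/U^3)=\frac{2\Delta\cot\pi\beta}{U(m+1)}+O(\Delta^3/U^3).
\]
If $\cot\pi\beta>0$ the boson arrives from the right, so $D=-q/2$. Otherwise $D=q/2$.

(iii) If $2N|C_1|>q$, the values in (i) and (ii) differ. Now suppose $2N|C_1|\le q$. The highest site is empty, so $n_{\rm top}=0$. At a crossing at most $N+1$ sites have $v_j\le\mu_*$, and their $\xi_j$ are consecutive. Thus $|k|\le N$, and $D=kC_1$ whenever $|kC_1|<q/2$.

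Since $C_1$ is coprime to $q$, the remaining case $|kC_1|=q/2$ forces $|C_1|=1$ and $|k|=N=q/2$. Then $\mu_*=0$, and the sites on the arc through the potential minimum have $-U<v_j<0$. By Eq.~\eqref{eq:rho} this arc has the larger amplitude, so again $D=kC_1$. Equation~\eqref{eq:sum} gives $C=NC_1$ at every non-exceptional $\Delta/U$.

(iv) Here $C_1=-1$, so $D=-k$ for $|k|<q/2$. If $|k|\ge q/2$, the two sites lie on opposite flanks of the well. The boson leaves the rising flank, so $k>0$ and $D$ is $-k$ or $q-k$. In all cases $D\ge-k$, and Eq.~\eqref{eq:sum} gives $C\ge-N$.
\end{proof}

At weak hopping, the prediction of Ref.~\cite{DS} thus holds for every $\beta$ with $q\ge 3$, but only above a sharp threshold. For $\beta=1/q$ the threshold is half filling. Parts (i) and (iv) prove the proposal of Ref.~\cite{Kuno}, which uses the opposite sign for $C$. Part (ii) includes half filling at even $q$. There hard-core bosons have Dirac points, whereas a finite $U$ opens a gap and selects the sign of $C$.

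\subsection{Period three}

Let $\mathcal T_M$ be the set of triples $m=(m_0,m_1,m_2)$ of non-negative integers with sum $M$, with $\mathcal T_{-1}$ empty. Define
\begin{equation}
Q(m)=m_0^2+m_1^2+m_2^2-m_0m_1-m_1m_2-m_2m_0,\qquad
\Delta_m=\frac23\sqrt{Q(m)}\times\begin{cases}U-t,&m\in\mathcal T_{N-1},\\U+t,&m\in\mathcal T_{N-2}.\end{cases}
\label{eq:Dm}
\end{equation}

\begin{theorem}
\label{th:three}
Let $\beta=1/3$, and fix $N$, $\Delta_{\max}$ and $\eta>0$. The system is gapped at order $t$, uniformly over all $\Delta\le\Delta_{\max}$ at distance at least $\eta t$ from every $\Delta_m$. For these $\Delta$,
\begin{equation}
C=\#\{m\in\mathcal T_{N-2}:\Delta_m<\Delta\}-\#\{m\in\mathcal T_{N-1}:\Delta_m<\Delta\}.
\label{eq:count}
\end{equation}
\end{theorem}

\begin{proof}
Consider the plane of potentials with $v_0+v_1+v_2=0$. In it the pump cycle is the circle $|v|^2=3\Delta^2/2$. All three sites are resonant at the \emph{triple points}, where $v_j+Um_j$ is independent of $j$. For $m\in\mathcal T_{N-1}$ the three resonant levels share one boson, and for $m\in\mathcal T_{N-2}$ they share two.

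Near a triple point Lemma~\ref{lem:sw} holds with $d=1$ and $J_j=tz_jz_{j+1}$, where $z_j=\sqrt{m_j+1}$. The characteristic polynomial of the Bloch matrix $h(k)$ depends on $k$ only through an additive multiple of $\cos k$. Hence the first gap of $h$ lies between the two lowest eigenvalues of $h(\pi)$, and the second lies between the two highest eigenvalues of $h(0)$. After a sign change of one basis vector in $h(\pi)$,
\[
h(\pi)={\rm diag}(\epsilon_j-tz_j^2)+t\,zz^T,\qquad h(0)={\rm diag}(\epsilon_j+tz_j^2)-t\,zz^T .
\]

A symmetric $3\times3$ matrix of rank one is determined by its off-diagonal entries when these are nonzero. So either matrix has a double eigenvalue if and only if its first term is a multiple of the identity. The gap at the Fermi energy therefore closes at exactly one point, where $v_j+(U\mp t)m_j$ is independent of $j$. The upper sign refers to one boson and the lower sign to two. This shifted triple point has $|v|^2=\frac23(U\mp t)^2Q(m)$, so the pump cycle encloses it if and only if $\Delta>\Delta_m$.

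At distance at least $\eta t$ from the shifted point, the gap of $h$ is at least $ct$. For bounded differences $(\epsilon_i-\epsilon_j)/t$ this follows by compactness. If some differences diverge, at least one site decouples, and any remaining pair is split by at least $(2-o(1))t$.

Thus Lemma~\ref{lem:gap} applies near the triple points. All other points of the plane are covered as in the proof of Theorem~\ref{th:main}. The system is therefore gapped on a large disc with holes of radius $\eta t$ around the shifted triple points.

On this region $C$ is homotopy invariant and additive over loops. It suffices to evaluate it on a small circle, of radius independent of $t$, around each triple point. There Eq.~\eqref{eq:loop} applies. A single shared boson follows the lowest level, which moves three times by one site to the left, so $C=-1$. With two bosons the hole moves in the same way, so $C=+1$. Summing over the enclosed points gives Eq.~\eqref{eq:count}.
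\end{proof}

\begin{table}[h]
\begin{tabular}{c|l|l}
Filling&Successive values of $C$&Transition points $3\Delta/2$\\\hline
$1/3$&$-1$&none\\
$2/3$&$+1,\,-2$&$U_-$\\
$1$&$0,\,-3,\,0,\,-3$&$U_-,\ U_+,\ 2U_-$\\
$4/3$&$-1,\,+2,\,-4,\,-1,\,-4$&$U_+,\ \sqrt3\,U_-,\ 2U_+,\ 3U_-$\\
$5/3$&$+1,\,-2,\,+4,\,+1,\,-5,\,-2,\,-5$&$U_-,\ \sqrt3\,U_+,\ 2U_-,\ \sqrt7\,U_-,\ 3U_+,\ 4U_-$
\end{tabular}
\caption{Mott phases for $\beta=1/3$ in order of increasing $\Delta$, with $U_\pm=U\pm t$. The transition points are exact up to $o(t)$.}
\label{tab}
\end{table}

Table~\ref{tab} lists the first fillings. Since $C$ jumps at each listed point, the ground state must become degenerate, for some $(\phi,\theta)$, within $\eta t$ of it.

At filling $2/3$ the transition lies at $\Delta=\frac23(U-t)+o(t)$. For $U=10t$ the first-order expression is $0.6\,U$, which is the numerical value of Ref.~\cite{DS}. Reference~\cite{Kuno} reports a third plateau at this filling on a nine-site ring. On long rings no such plateau can be wider than $o(t)$.

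At higher fillings the phases are re-entrant. At unit filling, an MI($-3$) window of width $4t/3+o(t)$ interrupts the trivial insulator.

The MI($+4$) phase at filling $5/3$ lies outside the sub-band picture of Ref.~\cite{DS}. The three sub-bands have Chern numbers $-1,2,-1$. Filling them $f_1\ge f_2\ge f_3$ times gives $C=3f_2-N$, which is at most $1$ for $N=5$.

We can also count the transitions. Jumps of opposite sign never cancel, because their shifts in Eq.~\eqref{eq:Dm} are opposite. For small $t$ the number of jumps is thus the number of nonzero values of $Q$ on $\mathcal T_{N-1}$ plus the number on $\mathcal T_{N-2}$.

We have $Q=x^2-xy+y^2$ with $x=m_0-m_2$ and $y=m_1-m_2$. On $\mathcal T_M$, $Q\le M^2$. Conversely, a pair with $x+y\equiv M\pmod3$ determines an integer triple with sum $M$ and $|m_j-M/3|\le\frac23\sqrt Q$. This triple is non-negative if $Q\le M^2/4$. Also $Q\equiv(x+y)^2\pmod 3$, and $Q$ is unchanged by $(x,y)\to(-x,-y)$. So if $3\nmid M$, every value of the form that is prime to $3$ and at most $M^2/4$ occurs on $\mathcal T_M$. At least one of $N-1$ and $N-2$ is such an $M$.

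By Bernays' theorem~\cite{Bernays}, the number of integers up to $X$ that this form represents is asymptotic to a constant times $X/\sqrt{\ln X}$. Two thirds of them are prime to $3$, since $3n$ is represented exactly when $n$ is. The number of topological transitions at filling $N/3$ is therefore of order $N^2/\sqrt{\ln N}$, where $t\to0$ is taken at each $N$.

\section{Transitions due to inter-site repulsion}
\label{sec:V}

\begin{theorem}
\label{th:V}
Let $\beta=1/3$ and $0<V<U/2$. Put $\Delta_m=\frac23(U-V)\sqrt{Q(m)}$ for $m\in\mathcal T_{N-1}\cup\mathcal T_{N-2}$. If $\Delta$ differs from all $\Delta_m$, the system is gapped at order $t$, and $C$ is given by Eq.~\eqref{eq:count}.
\end{theorem}

\begin{proof}
In a three-periodic configuration the inter-site energy per cell is $\frac V2(N^2-\sum_jn_j^2)$. The best such configurations are therefore those of the problem with $V=0$ and on-site repulsion $\tilde U=U-V$. We must show that no other configuration competes with them.

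Let $n^*$ be a best periodic configuration, let $\mu_*$ be the Fermi energy of the problem with $\tilde U$, and put
\[
f_j=v_j+\tilde U(n_j^*-\tfrac12)-\mu_* .
\]
Then $f_j\ge-\tilde U/2$, and $f_j\le\tilde U/2$ if $n_j^*>0$. Equality holds only at resonant sites. Set $s_j=0$ if $n^*_j=0$ and $f_j>0$, and set $s_j=2f_j/\tilde U$ otherwise. Then $|s_j|\le1$.

Let $\delta_j=n_j-n_j^*$ and $y_j=\delta_{j+1}+\delta_{j+2}$. Expanding the energy, and using that $s_{j-2}+s_{j-1}+s_j$ is independent of $j$, gives for a suitable $\mu$
\begin{equation}
H_{\rm at}-\mu\hat N={\rm const}+\sum_j\Big[\Big(\frac U2-V\Big)\delta_j^2+\Big(f_j-\frac{Vs_j}2\Big)\delta_j\Big]+\frac V2\sum_jy_j(y_j-s_j).
\label{eq:squares}
\end{equation}
The square bracket equals $(\frac U2-V)\delta_j(\delta_j+s_j)$, except on the empty sites with $f_j>0$, where $\delta_j\ge0$. Since $\delta_j$ and $y_j$ are integers, every term in both sums is non-negative.

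Away from a crossing, the brackets vanish only for $\delta_j=0$, and they grow quadratically. The stability theorem stated in the Appendix then applies directly to any perturbation $O_*(t)$.

At a crossing, two adjacent sites have $s_a=1$ and $s_b=-1$, and the third has $|s|<1$. Choose the cells to contain these dimers. The terms inside a cell all vanish exactly when the third site has $\delta=0$ and $(\delta_a,\delta_b)$ is $(0,0)$ or $(-1,1)$. We take these two states as the low states of the cell. The terms between cells vanish whenever both cells are low.

Thus Eq.~\eqref{eq:squares} is locally bounded above and below by multiples of the operators $K_x=\bar P_x(1+N_x)^2$, where $N_x$ is the particle number of cell $x$. A small change of $v$ preserves these bounds, apart from detuning the two low states. We use $K_x$ in place of $K_j$ in Eq.~\eqref{eq:negl}.

Now perform the first-order step of Lemma~\ref{lem:sw}, taking for $S$ two adjacent cells and for $A$ the hopping on their three central bonds. These hops leave the end sites of $S$ unchanged, so the energy denominators depend only on $S$. They are nonzero by Eq.~\eqref{eq:squares}. Up to negligible terms, the result is $H_{\rm at}$ plus a hopping $t\sqrt{n_a^*(n_b^*+1)}$ between the two low states of each cell.

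Let $k_x$ be $K_x$ plus this two-level Hamiltonian, measured from its lower eigenvalue. With this $k_x$ the stability theorem gives a gap of order $t$, also when the negligible terms are scaled down. The deformation in the proof of Theorem~\ref{th:main} therefore applies. It shows that $C$ is the sum~\eqref{eq:main} for the problem with $V=0$ and repulsion $\tilde U$. Theorems~\ref{th:main} and~\ref{th:three} evaluate this sum as Eq.~\eqref{eq:count}.
\end{proof}

In particular, take filling $2/3$ and $U/3<\Delta<2U/3$. Increasing $V$ then drives the transition from MI($+1$) to MI($-2$) found in Ref.~\cite{DS}. As $t\to0$ it occurs on the line $V=U-3\Delta/2$.

\section{Conclusions}
\label{sec:concl}

At weak hopping, the Chern number of a commensurate bosonic MI is the total displacement of its resonant tunneling events. We proved this, together with the bulk gap, for all periods $q\geq3$ and all fillings $N/q$. Transitions at fixed filling occur exactly above the filling $1/(2|C_1|)$, and for period three they are given by Eq.~\eqref{eq:count}. The re-entrant phases and the MI($+4$) phase of Table~\ref{tab} have gaps of order $t$, which makes them natural targets for pumping experiments.

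Our results are asymptotic in $t/U$, and we have not estimated the threshold $t_0$. We have not treated the critical behavior at the transitions, the regime $V\ge U/2$, or irrational $\beta$.

\appendix*
\section{Stability of the gap}

We use Theorem~2 of Ref.~\cite{Yarotsky} in the following form.

\medskip
\noindent\textbf{Stability theorem.} \emph{Consider a translation-invariant ring whose sites $x$ may have infinite-dimensional Hilbert spaces. Let $k_x\ge0$ be on-site operators with a simple eigenvalue $0$ and no other spectrum below $g$. Put $\mathcal K_x=k_{x+1}+\dots+k_{x+R}$. Let $F_x$ and $B_x$ act on the same $R$ sites, with}
\[
c_1\mathcal K_x\le F_x\le c_2\mathcal K_x,\qquad\|B_x\|\le\varepsilon g,\qquad 0<c_1<c_2 .
\]
\emph{There are $\varepsilon_0,\gamma>0$, depending only on $c_1,c_2,R$, such that for $\varepsilon\le\varepsilon_0$ the Hamiltonian $\sum_x(F_x+B_x)$ has a unique ground state and a gap of at least $\gamma g$.}
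\medskip

In the terms of Ref.~\cite{Yarotsky}, one divides by $c_2g$ and takes $\mathcal K_x/g$ as the classical part. The relative bound is then $\alpha=1-c_1/c_2<1$. The constants obtained there depend only on $\alpha$ and on the range.

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Rescale $g$ so that $c'=1$. If the lemma were false, there would be members of the family with $t_n<1/n$ and $L_n$ divisible by $n!$ that violate it with $\gamma=1/n$. Pass to a subsequence along which every $J_a/g$ converges and every $\epsilon_a/g$ converges in $[-\infty,\infty]$. We show that the conclusion holds along this subsequence for large $n$ with a fixed $\gamma$, which is a contradiction.

\emph{Step 1: strongly detuned sites.} Call a resonant site \emph{frozen} if $|\epsilon_a|/g\to\infty$, and \emph{active} otherwise. Consider a hopping term between a frozen and an active site, or between frozen sites whose $\epsilon_a$ have opposite signs. It is removed by the gate
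\[
\exp\Big[\frac{J_a}{\epsilon_a-\epsilon_{a'}}(\sigma_a^+\sigma_{a'}^--{\rm h.c.})\Big].
\]
The angle is $o(1)$, so the remainder has norm $o(g)$. These gates commute with every $K_j$, so negligible terms stay negligible.

The same rotations split $h$ into a frozen and an active block, up to $o(g)$. Hence the active block divided by $g$ converges to a periodic matrix $\hat h$ with no spectrum in $(-1,1)$. We replace the active block by $g\hat h$, at negligible cost.

On each frozen site add $\epsilon_a\nu_a-\min(\epsilon_a,0)$ to $K_a$, and from now on call only its zero-energy state low. The nonzero eigenvalues of all $K_j$ are much larger than $g$. So any term of norm $O(g)$ that annihilates the low states of its support is negligible. This disposes of the remaining hopping between frozen sites.

\emph{Step 2: the active chain.} The Fermi projection of $\hat h$, as a function of momentum, is a loop in a complex Grassmannian. That space is simply connected, so the loop is homotopic to a constant diagonal projection $\Pi_0$. Approximating the homotopy by trigonometric polynomials gives a piecewise smooth path of gapped, periodic, finite-range matrices from $1-2\Pi_0$ to $\hat h$.

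The Fermi projections $\Pi_\tau$ along this path are analytic in momentum. So the generator $\Gamma_\tau=[\dot\Pi_\tau,\Pi_\tau]$ has exponentially decaying matrix elements. Its propagator $u$ satisfies $u^\dagger\Pi_1u=\Pi_0$.

We approximate $u$ by two layers of gates, following the idea of Ref.~\cite{Osborne}. Cut the chain into blocks of $\ell$ cells. Let $\Gamma^0_\tau$ be $\Gamma_\tau$ with its elements between different blocks deleted, and let $u^0_\tau$ be its propagator. Then $u^{0\dagger}u$ is generated by $u_\tau^{0\dagger}(\Gamma_\tau-\Gamma_\tau^0)u_\tau^0$. This is a sum of terms exponentially localized at the cuts, uniformly in $\ell$. Restricting it to blocks centered at the cuts defines a propagator $u^1$, and $w=u^0u^1$ obeys $\|w-u\|\le ce^{-c'\ell}$.

The matrix $w^\dagger\hat hw$ couples blocks at most three apart. Its off-diagonal part with respect to $\Pi_0$ has norm at most $ce^{-c'\ell}$. After a particle-hole transformation on the range of $\Pi_0$, its diagonal part becomes an excitation matrix $M$ with $\frac12\le M\le\|\hat h\|$, for large $\ell$.

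Write $M=\sum_xM^{(x)}$, where $M^{(x)}$ has the entries $M_{yz}/(R-|y-z|)$ for blocks $y,z\in\{x+1,\dots,x+R\}$. Then $RM^{(x)}$ differs from the restriction of $M$ to these blocks by at most $12\|\hat h\|/(R-3)$. We can thus fix $R\geq 6$, independently of $\ell$, such that on these blocks
\begin{equation}
\tfrac14\le RM^{(x)}\le2\|\hat h\| .
\label{eq:window}
\end{equation}

\emph{Step 3: return to the bosons.} By the Jordan-Wigner transformation, $u^0$ and $u^1$ define two layers of local, number-conserving gates on the low states of the active sites. Extend each gate by the identity to the states in which one of its active sites is not low. The gates commute with every $K_j$, so they preserve negligibility. A conjugated term of the active chain agrees with its free-fermion value on the low states of its support. The difference has norm $O(g)$, and is negligible by Step 1.

Let $k_x$ be the sum over block $x$ of the $K_j$, plus $g$ times the number of fermionic excitations. The transformed Hamiltonian equals a constant plus $\sum_x(F_x+B_x)$, with the following choices.
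\begin{itemize}
\item $F_x$ consists of $R^{-1}\sum_jK_j$ over the $R$ blocks, the second quantization of $gM^{(x)}$, and the parts $A'$ of the negligible terms.
\item $B_x$ consists of the off-diagonal part of $g\,w^\dagger\hat hw$ and the parts $A''$.
\end{itemize}
For fixed $\ell$ and large $n$, Eq.~\eqref{eq:window} gives $c_1\mathcal K_x\le F_x\le c_2\mathcal K_x$, with $c_1,c_2$ independent of $\ell$. Also $\|B_x\|\le(c\ell e^{-c'\ell}+o(1))g$.

Choose first $\ell$ and then $n$ large. The length $L_n$ is then a multiple of the block length, and the stability theorem gives uniqueness and the gap. It also applies along the linear interpolation to $c_1\sum_x\mathcal K_x$, which conserves $\hat N$. The ground state therefore has the particle number of the product state annihilated by all $k_x$, which is that of the filled Fermi sea.
\end{proof}

\end{document}
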